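# Almost Sure Non-transmission and the Transmission Length of the Discrete Heisenberg Ferromagnetic Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Lin found that the backward transmission problem of the discrete Heisenberg ferromagnetic spin chain (DHF) offers two amplitudes at each site. They observed numerically that random choices between them tend not to transmit near certain wave numbers. We settle this question for every outgoing wave number $\kappa$ and amplitude $T$. A stochastic algorithm transmits with probability one if $\kappa\in2\pi\mathbf Z$ or $T=1$, and with probability zero otherwise. For $T\ne1$ and $\kappa\to0$ we count the solutions of length $N$, uniformly in $N$, and obtain a transmission length of order $\kappa^{-2}\ln(1/|\kappa|)$ with its exact constant. In the same regime the definite algorithm transmits at all lengths.

PACS numbers: 05.45.-a; 05.40.-a; 75.10.Hk

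## §1 Introduction

The simplest classical model of a one-dimensional magnet is the DHF,
$$\dot{\mathbf S}_n=\mathbf S_n\times(\mathbf S_{n+1}+\mathbf S_{n-1}),\qquad \mathbf S_n\in\mathbf R^3,\quad|\mathbf S_n|=1.\tag{1}$$
Even the stationary states of such chains can be spatially chaotic [1, 2], because two consecutive spins determine the next one only through a two-valued nonlinear map. Rumpf [3] studied planar states of an anisotropic chain through compositions of the two branches. He noted that their domain of definition is complicated and that KAM curves can keep an orbit inside it. More recently, precessing solitons of Eq. (1) were constructed numerically in [4].

A physical way to select among these states is to prescribe an outgoing wave and iterate towards its source, as was done for discrete nonlinear Schrödinger equations in [5, 6]. Ding and Lin [7] posed this problem for Eq. (1) by means of a nonlocal gauge equivalent equation. They described it as always bistable and introduced a definite algorithm and stochastic algorithms for choosing between the two amplitudes. Their simulations indicated non-transmission, with large probability, near $\kappa=\pi/2+k\pi/2$. We know of no earlier theorem on the probability of transmission or on the number of solutions.

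In this paper we prove three results.

1. Every stochastic algorithm is almost surely non-transmitting, except on the lines $\kappa\in2\pi\mathbf Z$ and $T=1$, where it always transmits.
2. For fixed $T\neq1$ and $\kappa\to0$, the number of solutions of length $N$ is $2^N\exp\{-N/\ell+o(1+N/\ell)\}$, where
$$\ell=\frac{(1+T^2)^3}{T^2(1+T)^2}\,\frac{\ln(1/|\kappa|)}{\kappa^2}.\tag{2}$$
3. For fixed $T\ne1$ and small $\kappa$, the definite algorithm transmits.

Drifting orbits for families of twist maps were constructed in [8], and diffusion limits for random compositions of nearly integrable maps were studied in [9]. Our first result needs no smallness or genericity assumption. The second is governed by the boundary where the two branches merge and cease to be smooth, which produces the logarithm in (2).

In section 2 we reduce the nonlocal equation to a local map. In section 3 we prove the three results, and section 4 contains some remarks. No numerical computation is used.

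## §2 Local reduction

The solutions $\varphi_ne^{-iEt}$ of the gauge equivalent equation of [7] satisfy
$$\begin{aligned}&-E\varphi_n+u_{n+1}-2u_n+u_{n-1}-i(\alpha_n-\bar\alpha_{n+1})\varphi_n=0,\\&\alpha_n-\alpha_{n+1}=i(\bar\varphi_nu_{n-1}-\varphi_n\bar u_{n+1}),\qquad u_n=\frac{\varphi_n}{1+|\varphi_n|^2}.\end{aligned}\tag{3}$$
The outgoing wave, with $T>0$, is
$$\varphi_n=Te^{i\kappa n},\quad\alpha_{n+1}=\frac{iT^2e^{-i\kappa}}{1+T^2}\quad(n\ge N),\qquad E=2\cos\kappa-\frac2{1+T^2}.\tag{4}$$
A *solution of length $N$* is a choice of $\varphi_{N-1},\dots,\varphi_0$ for which (3) holds at all $n\ge1$. Let $Z_N$ be the number of these solutions, and $Z_N^\infty$ the number of them that extend to all $n\in\mathbf Z$.

We first remove the nonlocality. Put $I=\operatorname{Im}\bar\varphi_n(u_{n+1}+u_{n-1})$. The second equation of (3) gives $\operatorname{Re}(\alpha_n-\alpha_{n+1})=-I$. Multiplying the first by $\bar\varphi_n$ and taking imaginary parts then gives $(1+|\varphi_n|^2)I=0$. Hence $\operatorname{Re}\alpha_n$ is constant. In the variables
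$$w_n=2u_n,\qquad\zeta_n=w_{n-1}-w_n,\qquad h_n=E-2\operatorname{Im}\alpha_n,$$
Eq. (3) is therefore equivalent to
$$\zeta_n-\zeta_{n+1}=(h_n+h_{n+1})\varphi_n,\qquad h_n-h_{n+1}=-\operatorname{Re}\bar\varphi_n(\zeta_n+\zeta_{n+1}).\tag{5}$$
Write $\varphi_n=Re^{i\theta}$, $s=2R/(1+R^2)$, $c=(1-R^2)/(1+R^2)$, $h_{n+1}=a$ and $\zeta_{n+1}=e^{i\theta}(-\beta+i\eta)$. The linear system (5) has the unique solution
$$h_n=ca+s\beta,\qquad\zeta_n=e^{i\theta}(sa-c\beta+i\eta).\tag{6}$$
Thus $(h_n,\zeta_n)$ is the image of $(h_{n+1},\zeta_{n+1})$ under a rotation $\mathcal R_n$ of $\mathbf R\times\mathbf C$. Also $\operatorname{Im}\bar w_n\zeta_n=s\eta=\operatorname{Im}\bar w_n\zeta_{n+1}$. It follows that
$$\omega=(h_n^2+|\zeta_n|^2)^{1/2},\qquad D=(\operatorname{Im}\bar w_nw_{n-1})^2\tag{7}$$
do not depend on $n$.

The spins can be recovered directly. Take rotations with $O_{n+1}=O_n\mathcal R_n$ and set $\mathbf S_n=O_n(1,0)$. The vector $\mathbf h=O_n(h_n,\zeta_n)$ is constant. The $\mathbf C$-component of $O_n^{-1}(\mathbf S_{n+1}+\mathbf S_{n-1}+\mathbf h)$ is $w_n-w_{n-1}+\zeta_n=0$. So the rigid precession $\dot{\mathbf S}_n=\mathbf h\times\mathbf S_n$ solves Eq. (1), and $c=\mathbf S_n\cdot\mathbf S_{n+1}$.

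When the backward iteration arrives at site $n$, the quantities $w_n,\zeta_{n+1},h_{n+1}$ are known and $\varphi_n$ is still to be chosen. With $s=|w_n|$, we define the *state* $z=(a,b,\Gamma)$ by
$$a=h_{n+1},\qquad b=-\operatorname{Re}\bar w_n\zeta_{n+1}=s\beta,\qquad\Gamma=1-s^2.$$
Writing $q=\omega^2-a^2\ge0$, we have
$$b^2+D=s^2q.\tag{8}$$
If $\Gamma<0$, no amplitude $\varphi_n$ exists and the iteration stops. Otherwise we put $\gamma=\sqrt\Gamma$ and choose a sign in $c=\pm\gamma$. The two signs give the reciprocal amplitudes $R=(1\mp\gamma)/s$. For $s=0$ these are understood as $0$ and $\infty$, that is, parallel and antiparallel spins.

By (6), $\operatorname{Re}\bar w_n\zeta_n=a-ch_n$. Since $w_{n-1}=w_n+\zeta_n$, the next state is
$$a'=b+ca,\qquad b'=ca'-a-q',\qquad\Gamma'=(c+a')^2-2a-\omega^2,\tag{9}$$
where $q'=\omega^2-a'^2$. Substitution gives
$$\Gamma'-\Gamma=2b'+q'.\tag{10}$$
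For the function $V=s^2+a+b$ it gives the identity on which our proofs rest:
$$V'=1-c^2+a+(1-c)a'=V+c(a-a').\tag{11}$$

Finally, put $\sigma=2T/(1+T^2)$ and $\mu=(1-T^2)/(1+T^2)$. The wave (4) yields
$$\begin{gathered}z_0=\big(-(1+\mu)(1-\cos\kappa),\ -\sigma^2(1-\cos\kappa),\ \mu^2\big),\\ \omega^2=\frac{16\sin^2\frac\kappa2\,(T^2+\sin^2\frac\kappa2)}{(1+T^2)^2},\qquad D=\sigma^4\sin^2\kappa,\end{gathered}\tag{12}$$
and $z_0$ is fixed by the choice $c=\mu$. This shows that the transmission problem is the iteration of the two-valued map (9) from $z_0$.

## §3 Applications

From now on subscripts count steps of (9). A sequence of signs produces a *run* $z_0,z_1,\dots$. Let $\tau$ be the first $m$ with $\Gamma_m<0$, so that the run supplies $N$ amplitudes exactly when $\tau\ge N$. The criterion of [7] asks that the incident amplitude be of a size independent of $N$. Accordingly, we say that a run *transmits* if $\tau=\infty$ and its amplitudes are bounded.

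If $D>0$, then (8) gives $s\ge j:=\sqrt D/\omega$, so all amplitudes lie in $[j/2,2/j]$. In that case transmission just means $\tau=\infty$.

The *definite algorithm* of [7] takes $c=-\mu$ at the first step and the minus sign afterwards. By a *stochastic algorithm* we mean any random rule for which, from the second step on, each sign has conditional probability at least some fixed $p>0$ given the past. This includes the normal and Poisson rules of [7].

### A Transmission properties

**Theorem 1.** *Let $\kappa\in\mathbf R$ and $T>0$.*

*(i) If $T=1$, then $Z_N=1$. If $T\ne1$ and $\kappa\in2\pi\mathbf Z$, then $Z_N=2^N$. In both cases every run transmits.*

*(ii) For all other $(\kappa,T)$, every stochastic algorithm transmits with probability zero.*

*(iii) If $T\neq1$ and $\kappa\notin\pi\mathbf Z$, there is an integer $L=L(\kappa,T)$ such that every stochastic algorithm satisfies*
$$\mathbb P(\tau>1+kL)\le(1-p^L)^k,\qquad k\ge0.$$
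*In particular $\limsup_{N\to\infty}Z_N^{1/N}<2$.*

Part (i) follows from (12). For $T=1$ the two signs coincide at the fixed point $z_0$. For $\kappa\in2\pi\mathbf Z$ we have $\omega=a=b=0$, and both signs fix $z_0$.

For the other parts, fix $\omega>0$, $D\ge0$ and $0<\delta\le1$. Let $K$ be the compact set of states satisfying (8) with $|a|\le\omega$ and $\delta\le s\le1$. A finite word of signs is *fatal* for $z\in K$ if it leads out of $K$. Having a fatal word of length at most $L$ is an open condition in $K$. Hence the set $X$ of states with no fatal word is compact, and it is invariant under both signs.

**Lemma 1.** *From every $z\in X$ with $\gamma>0$, some finite word leads to a larger value of $V$.*

*Proof.* By (11), the better of the two signs changes $V$ by $\gamma(|a-b|-\gamma a)$. We may therefore assume
$$a\ge0,\qquad(1-\gamma)a\le b\le(1+\gamma)a.\tag{13}$$
In this proof $z$ has index $0$. All later states lie in $K$.

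For a plus step from a state with $a_i\ge0$, Eq. (9) gives $(\gamma_i+a_{i+1})^2\ge\omega^2+2a_i$. Since $a_{i+1}\ge-\omega$, it follows that
$$\gamma_i+a_{i+1}\ge\omega\qquad\text{if }a_i>0\text{ or }a_{i+1}>-\omega.\tag{14}$$

*Case 1: $b>\gamma a$, or $a=b=0$.* Choose minus and then plus. Put $y=a_1=b-\gamma a\in[0,a]$, $g=\gamma_1$ and $A=-a_2$. Since $b_1=-\gamma y-a-q_1$, Eq. (10) gives $g\le\gamma$, and so
$$A=a+q_1+(\gamma-g)y\ge a+q_1.$$
Either $y>0$, or $a=y=0$. In the latter case $\omega^2=\gamma^2-g^2<1$ and $a_2=-\omega^2>-\omega$. In both cases (14) gives $g\ge A+\omega$. Thus $y\le a\le\omega\le g\le1$, and
$$A-\omega^2\ge a-y^2\ge a-y.$$
Put $r=\sqrt{2A-\omega^2}$. By (10), $\gamma^2=(g+y)^2+r^2$, so $\gamma\le g+y+r$. Hence
$$\begin{aligned}V_2-V_0&=-\gamma(a-y)+g(y+A)\\&\ge g(A-a+2y)-(y+r)(a-y)\\&\ge g(q_1+y)-r(a-y).\end{aligned}$$

Since $a_2\le0$, the third sign can be chosen so that $V_3\ge V_2$. From $b_2=-gA-y-q_2$ we get $\gamma_2\le g$, and then $a_3\le b_2+\gamma_2A\le0$. By (9),
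$$\Gamma_3\ge r^2,\qquad b_3-a_3=A-q_3-(1-c_2)a_3\ge a-y.$$
A final minus step gives $V_4-V_3=\gamma_3(b_3-a_3)-\Gamma_3a_3\ge r(a-y)$. Altogether $V_4-V_0\ge g(q_1+y)>0$.

*Case 2: $a>0$ and $b\le\gamma a$.* Choose plus at every step. By (13), $a_1\ge a_0$. For $i\ge1$, as long as $a_i>0$,
$$a_{i+1}-2a_i+a_{i-1}=-(2-\gamma_i-\gamma_{i-1})a_i-q_i\le-\min(\delta^2\omega,\omega^2).$$
So there are indices $1\le k\le m$ with
$$a_0\le\dots\le a_k\ge\dots\ge a_m>0\ge a_{m+1}=:-A.$$
For $1\le i<k$ we have $b_i=a_{i+1}-\gamma_ia_i\ge0$, so $s_{k-1}\le s$ by (10). For $k<i\le m$ we have $b_i\le-q_i$, so $\gamma_k\ge\dots\ge\gamma_m=:g$. By (14), $g\ge A+\omega$.

The Cauchy–Schwarz inequality and (8) give
$$a_k^2\le a_{k-1}^2+\frac{b_{k-1}^2}{s_{k-1}^2}=\omega^2-\frac D{s_{k-1}^2}\le\omega^2-\frac D{s^2}=a^2+\frac{b^2}{s^2}\le\frac{a^2}{s^2}.$$
Thus $t=a/a_k$ satisfies $s\le t$ and $b<a\le t\omega$. If $t>1-g$, then
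$$V_{m+1}-V_0=\sum_{i=0}^m\gamma_i(a_i-a_{i+1})\ge-(a_k-a)+ga_k>0.$$
If $t\le1-g$, then
$$V_0<t^2+2t\omega\le(1-g)(1-g+2\omega)\le1-g^2-(1-g)A\le V_{m+1},$$
where the last step uses the first form of (11). ∎

Lemma 1 says nothing about runs on which the two signs always coincide. To treat them, let
$$\Sigma=\{z\in K:\ \Gamma=0,\ b^2=2a+\omega^2,\ a^2=2b+\omega^2\}.$$
By (9), a state lies in $\Sigma$ exactly when $\Gamma$ vanishes there and at the next two states. The set $\Sigma$ is finite, and (9) acts on it by exchanging $a$ and $b$.

Moreover, *$\Sigma$ cannot be entered from outside*. Indeed, if $z'\in\Sigma$, then $q'=-2b'$. Hence (10) gives $\Gamma=0$, and (9) gives $(a,b)=(b',a')$.

**Lemma 2.** *Suppose $(\omega,D)\ne(2,0)$. Every $z_*\in\Sigma$ has a neighborhood in $K$ in which all other states have a fatal word of length at most two.*

*Proof.* We have $b_*\ne0$, since $b_*=0$ forces $(\omega,D)=(2,0)$. By (8), $b$ is then a smooth function of $(a,\gamma)$ near $z_*$. Put $d=1-D-(1+a)^2$. Eqs. (8) and (9) give
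$$\Gamma'=d+2cb(1+a)+\gamma^2\big((1+a)^2-q\big).\tag{15}$$
In particular $d=0$ on $\Sigma$.

If $D=1$, the mean of $\Gamma'$ over the two signs is $-s^2(1+a)^2-\gamma^2q$. Near $z_*$ this is negative except at $z_*$ itself.

If $D\ne1$, then $b(1+a)\ne0$ on $\Sigma$. Let $z$ be close to $z_*$ and have no fatal word of length at most two. Since $\Gamma'\ge0$ for both signs, (15) gives $\gamma\le Cd$. As $|a-a_*|\le C|d|$, the triple $(a,b,\gamma)$ is within $Cd$ of $(a_*,b_*,0)$.

Both successors of $z$ are close to $(b_*,a_*,0)\in\Sigma$, so the same argument gives $\gamma'\le Cd'$ for each of them. By (9), $d'\le Cd$. Thus $\Gamma'=O(d^2)$ for both signs, whereas (15) shows that the mean of $\Gamma'$ is $d+O(d^2)$. In a small neighborhood this forces $d=0$, and so $z=z_*$. ∎

*Proof of Theorem 1 (ii) and (iii).* Here $\omega>0$. Suppose first that $(\omega,D)\ne(2,0)$.

The set $X\setminus\Sigma$ is invariant, and it is compact by Lemma 2. If it were nonempty, $V$ would attain a maximum on it. At a maximum point $\gamma=0$ by Lemma 1, so by (11) the next state is again a maximum point. Hence $\Gamma$ vanishes along the whole run, and the point lies in $\Sigma$. This contradiction shows that $X=\Sigma$.

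Let $U_L$ be the set of states with a fatal word of length at most $L$. By Lemma 2 the increasing sets $U_L\cup\Sigma$, $L\ge2$, are open, and they cover $K$. By compactness, $K\setminus\Sigma=U_L$ for some $L$.

Since $\Gamma_0=\mu^2>0$, our run never enters $\Sigma$. From the second step on, whenever it is in $K$, it therefore leaves $K$ within $L$ steps with conditional probability at least $p^L$.

If $\kappa\notin\pi\mathbf Z$, then $D>0$ and we take $\delta=j$. Leaving $K$ now means stopping, which proves the tail bound and (ii) in this case. The bound on $Z_N$ follows because $Z_N\le2^N\mathbb P(\tau\ge N)$ for independent fair signs.

If $\kappa$ is an odd multiple of $\pi$, then $D=0$. For every $\delta>0$, almost every run that does not stop has $s<\delta$ infinitely often. At each such time the amplitude $(1+\gamma)/s>1/\delta$ is chosen with probability at least $p$. Hence the amplitudes of such a run are almost surely unbounded.

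It remains to treat $(\omega,D)=(2,0)$, that is, $\kappa\equiv\pi\pmod{2\pi}$ and $T=\sqrt3$. By (9), the run visits only three states before stopping. They have $\Gamma=\frac14$ and
$$(a,b)=(-1,-\tfrac32),\quad(-2,0),\quad(1,-\tfrac32).$$
The words $(+,-,+)$, $(-,+)$ and $(+)$ respectively stop the run from these states. So $\tau<\infty$ almost surely. ∎

The special role of $\kappa=\pi/2+k\pi$ can also be seen exactly. By (12) and (15), the first step $c=-\mu$ gives
$$\Gamma_1=\mu^2+4\mu\sigma^2(1-\cos\kappa)\big(\cos\kappa-\mu(1-\cos\kappa)\big).\tag{16}$$
On the open set where (16) is negative, every departure from the plane wave stops at once, so $Z_N=2$ and $Z_N^\infty=1$. When $\cos\kappa=0$, (16) equals $\mu^2(1-4\sigma^2)$. This is negative for $2-\sqrt3<T<2+\sqrt3$, $T\ne1$, in agreement with the bands reported in [7] at odd multiples of $\pi/2$.

On the other hand, Theorem 1 excludes non-transmission at $\kappa=2\pi$. It also shows that bistability cannot persist along all branches when $\kappa\notin\pi\mathbf Z$. We note that the second line of the polar recursion printed in [7] has $\cos\Delta\theta_{n+1}$ where the identity $I=0$ requires $\sin\Delta\theta_{n+1}$. Our results concern Eq. (3) itself.

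### B Transmission length

In this subsection we determine how long a run lasts when the outgoing wave number is small.

**Theorem 2.** *Fix $T\ne1$, let $\kappa\to0$ with $\kappa\ne0$, and define $\ell$ by (2). Then both $Z_N$ and $Z_N^\infty$ have the form*
$$2^N\exp\Big\{-\frac N\ell+o(1)\Big(1+\frac N\ell\Big)\Big\},\tag{17}$$
*with $o(1)$ uniform in $N\ge1$. For independent fair signs, $\mathbb E\tau\sim\ell$ and $\mathbb P(\tau>t\ell)\to e^{-t}$ for all $t\ge0$. The statements about $\tau$ also hold when the first sign is prescribed, as in the normal rule of [7].*

The signs are now independent and fair. Constants may depend on $T$ but not on $\kappa$. By (12), $\omega\sim\sigma|\kappa|$ and $j\to\sigma\in(0,1)$. Put
$$W=1-V=\Gamma-a-b,\qquad x=1-W.$$
For small $\kappa$, all states up to time $\tau$ satisfy $a,b=O(\omega)$, $|a+b|<3\omega$ and $x\ge\sigma^2/2$. In particular $W\ge3\omega$ implies $\Gamma>0$. Writing $\Delta$ for the increment in one step, we have from (9) and (11)
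$$\Delta W=-c(a-b)+\Gamma a,\qquad a'=b+ca,\qquad b'=cb-s^2a-q'.\tag{18}$$

Let $\nu=|\mu|/2$. *A run that reaches $W\le\nu\omega$ stops within three more steps.* Otherwise $\Gamma=O(\omega)$ at four consecutive states. Each of the three steps then changes $W$ by $O(\omega^{3/2})$ and sends $(a,b)$ to $(b,-a)+O(\omega^{3/2})$. By (8), $a^2+b^2=(\mu^2+o(1))\omega^2$. So one of the four states has $a+b\le-(|\mu|-o(1))\omega$, and there $\Gamma=W+a+b<0$.

Above this level we use perturbed test functions [10]. The point is to keep the error under control down to $W$ of order $\omega$. Primes on $f$ and $G$ denote derivatives in $W$.

**Lemma 3.** *Let $f$ be smooth on $(0,1-\sigma^2/2]$ with $|f^{(k)}(W)|\le CW^{-k}$ for $k=1,2,3$. Put*
$$G=\frac{Wf'}{2-W},\qquad\mathcal Lf=(x-j^2)\Big(G'+\frac G{2x}\Big)-G.$$
*There is a function $\Phi_f(z)=f(W)+O(\omega)$ on $W\ge\nu\omega/2$ such that, whenever $\Gamma\ge0$ and $W\ge\nu\omega$,*
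$$\mathbb E\,\Delta\Phi_f=\omega^2\mathcal Lf+O(\omega^3W^{-3/2}).\tag{19}$$

*Proof.* Write $\simeq$ for equality up to $O(\omega^3W^{-3/2})$. We have $\Gamma=W+a+b=O(W)$ and $\Delta W=O(\omega\sqrt W)=o(W)$. Taylor's formula gives
$$\mathbb E\Delta f\simeq Wf'a+f'a(a+b)+\tfrac12f''\big(W(a-b)^2+W^2a^2\big)+\tfrac12f''(a+b)(a-b)^2.$$
From (18),
$$\begin{aligned}\mathbb E\Delta(a+b)&=-(2-W)a-\omega^2+a(a+b)+b^2+Wa^2+O(\omega^3),\\ \mathbb E[(a'+b')\Delta W]&=W\big(b^2+ab-(1+x)a^2\big)+O(\omega^3).\end{aligned}$$
The choice of $G$ cancels the term linear in $a$, and we obtain
$$\mathbb E\Delta\big[f+(a+b)G\big]\simeq-\omega^2G+Q_1a^2+Q_2ab+Q_3b^2+\tfrac12f''(a+b)(a-b)^2,\tag{20}$$
where
$$\begin{aligned}Q_1&=f'+\tfrac12(W+W^2)f''+(1+W)G-(1+x)WG',\\Q_2&=f'-Wf''+G+WG',\\Q_3&=\tfrac12Wf''+G+WG'.\end{aligned}$$
These coefficients are $O(W^{-1})$ and their derivatives are $O(W^{-2})$. Since $f'+Wf''=(2-W)G'-G$, we find $Q_1+xQ_3=2xG'+G$. The quadratic form in (20) therefore equals
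$$\Big(G'+\frac G{2x}\Big)(xa^2+b^2)+\tilde Q,\qquad\tilde Q=\frac{Q_1-xQ_3}{2x}(xa^2-b^2)+Q_2ab.$$
By (8), $xa^2+b^2=\omega^2(x-j^2)+O(\omega^3)$. So the right side of (20) is $\simeq\omega^2\mathcal Lf$ plus $\tilde Q$ and the cubic term. We remove these two terms in turn.

We have $(a',b')=(b+ca,\,cb-xa)+O(\omega^2)$ and $c^2=1-x+O(\omega)$. Averaging over the sign thus multiplies both $ab$ and $xa^2-b^2$ by $1-2x$, up to $O(\omega^3)$. The change of $W$ in the coefficients contributes $O(W^{-2}\cdot\omega\sqrt W\cdot\omega^2)\simeq0$. Hence $\mathbb E\Delta(\tilde Q/2x)\simeq-\tilde Q$.

We also have $(a',b')=(b,-a)+O(\omega\sqrt W)$. The polynomial $H=b(b^2-a^2)$ satisfies $H(b,-a)-H(a,b)=-(a+b)(a-b)^2$. The change of $f''$ contributes $O(\omega^4W^{-5/2})\simeq0$. Hence $\Delta(f''H)\simeq-f''(a+b)(a-b)^2$.

Therefore $\Phi_f=f+(a+b)G+\tilde Q/(2x)+\frac12f''H$ satisfies (19). Each added term is $O(\omega)$ on $W\ge\nu\omega/2$. ∎

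*Proof of Theorem 2.* Define $f_0$ and $f_1$ by $f_0(\omega)=f_1(\omega)=0$ and
$$G_0=\frac{2\sqrt x}{\sqrt x+j},\qquad G_1=-W^{1/4}.$$
Both satisfy the hypothesis of Lemma 3 uniformly in $\kappa$. Since $G_0'+G_0/(2x)=(\sqrt x+j)^{-2}$, we get
$$\begin{aligned}\mathcal Lf_0&=-1,&f_0&=\frac4{1+j}\ln\frac W\omega+O(1),\\ \mathcal Lf_1&=-\tfrac14(1-j^2)W^{-3/4}+O(1),&f_1&=O(1).\end{aligned}$$
The error in (19) is $O(\omega^{9/4}W^{-3/4})$, so a small multiple of $f_1$ absorbs it. The functions $\Phi_\pm$ associated with $f_0\pm\omega^{1/8}f_1$ thus satisfy
$$\mathbb E\Delta\Phi_+\le-(1-o(1))\omega^2,\qquad\mathbb E\Delta\Phi_-\ge-(1+o(1))\omega^2,\qquad\Phi_\pm=f_0+O(1),\tag{21}$$
uniformly in the state. Put $\Lambda=4\ln(1/\omega)/(1+j)$. Then $\Lambda/\omega^2\sim\ell$.

*Upper bounds.* Start from any state with $\Gamma\ge0$ and $W>\nu\omega$, and stop when either condition fails. Up to that time $W\ge\nu\omega/2$, so $-C\le\Phi_+\le\Lambda+C$. Optional stopping with (21), together with the three-step bound above, gives an integer $M\sim\ell$ such that
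$$\mathbb E_z\tau\le M\quad\text{for every initial state }z.\tag{22}$$
Let $J_n=\mathbb E(\tau-n)_+$. The Markov property gives $J_n\le M\,\mathbb P(\tau>n)$. Hence $J_{n+1}=J_n-\mathbb P(\tau>n)\le(1-1/M)J_n$. For $N\ge M$ it follows that
$$\mathbb P(\tau\ge N)\le J_{N-M}/M\le e^{1-N/M}.\tag{23}$$

*Lower bound.* Choose a constant $W_*\in(0,\mu^2/2)$ so small that, for small $\kappa$, $\mathbb E\Delta\Phi_{f_1}\le-\omega^2$ on $3\omega\le W\le W_*$. Since $\Phi_{f_1}$ is bounded, the mean exit time from this strip is $O(\omega^{-2})=o(\ell)$. The set $B=\{W\ge W_*\}$ contains $z_0$ and both its successors.

Fix $\varepsilon\in(0,\frac12)$ and put $n=\lceil\varepsilon\ell\rceil$. Start anywhere in $B$. Let $\tau_1$ be the first time with $W\le3\omega$, and let $\tau_2$ be the first time $m\ge n$ with $z_m\in B$. The exit estimate gives $\mathbb E\min(\tau_1,\tau_2)\le(\varepsilon+o(1))\ell$.

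We have $\Phi_-=\Lambda+O(1)$ on $B$ and $\Phi_-=O(1)$ at time $\tau_1$. Optional stopping with (21) gives
$$\Lambda\,\mathbb P(\tau_2<\tau_1)+O(1)\ge\Lambda-(\varepsilon+o(1))\Lambda.$$
Thus $\mathbb P(\tau_2<\tau_1)\ge1-\varepsilon-o(1)$, uniformly on $B$, and this estimate can be iterated by the strong Markov property.

In particular, every state of $B$ admits arbitrarily long runs, and hence an infinite run by König's lemma. After $\lceil N/n\rceil$ successful rounds the run is in $B$ at a time at least $N$, and $\Gamma>0$ throughout. Its first $N$ signs then define an extendable solution, and different signs define different solutions. Therefore
$$(1-\varepsilon-o(1))^{1+N/(\varepsilon\ell)}\le2^{-N}Z_N^\infty\le2^{-N}Z_N\le\mathbb P(\tau\ge N).\tag{24}$$
As $\varepsilon$ is arbitrary, this proves the lower bound in (17).

*Matching the bounds.* By (24), $\liminf\mathbb P(\tau>t\ell)\ge e^{-t}$ for each $t\ge0$. By (22), $\int_0^\infty\mathbb P(\tau>t\ell)\,dt\le1+o(1)$. Hence these functions of $t$ converge to $e^{-t}$ in $L^1$, which gives $\mathbb E\tau\sim\ell$. They are monotone and take values in $[0,1]$, so they also converge uniformly.

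This proves the upper bound in (17) when $N/\ell$ is bounded. When $N/\ell$ is large it follows from (23). All estimates hold uniformly for initial states in $B$, so the first sign may be prescribed. ∎

### C Stability of the definite algorithm

Almost every run stops, but the particular run selected by the definite algorithm can be confined by an invariant curve. The mechanism is the one noted for planar states in [3].

**Theorem 3.** *For each $T\ne1$ there is $\kappa_0>0$ such that the definite algorithm transmits whenever $|\kappa|<\kappa_0$.*

*Proof.* We may assume $\kappa\ne0$. Put $(\xi,v)=(a,b)/\omega$. By (8), $s^2=(j^2+v^2)/(1-\xi^2)$, and the states with $\Gamma>0$ form the disc $\xi^2+v^2<1-j^2$. Away from its center, introduce coordinates $(\psi,s)$ by
$$\xi=\rho\cos\psi,\qquad v=-s\rho\sin\psi,\qquad\rho=\sqrt{1-j^2/s^2}.$$
Differentiation gives $d\xi\wedge dv/(1-\xi^2)=d\psi\wedge ds$.

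By (18), the minus branch is the twist $(\psi,s)\mapsto(\psi+\pi-\arcsin s,\,s)$ followed by the shear $v\mapsto v-\omega(1-\xi^2)$. It is therefore injective and preserves this area form. On a fixed annulus $s_-\le s\le s_+$ with $\sigma<s_-<s_+<1$, it is an analytic $O(\omega)$ perturbation of the twist. By area preservation, every simple closed curve around the annulus meets its image.

Moser's twist theorem [11] states that a sufficiently small smooth perturbation of a nondegenerate twist, with this intersection property, has an invariant curve around the annulus. The interior of this curve is invariant and lies in $\{\Gamma>0\}$. After its first step the definite algorithm has $s=\sigma+O(\omega)<s_-$, so it remains in that interior forever. ∎

## §4 Conclusion

We have reduced the transmission problem of the DHF (1) to the two-valued map (9) and analyzed it through the identity (11). The non-transmission observed numerically in [7] near special wave numbers holds with probability one on the whole parameter plane, except on the lines $\kappa\in2\pi\mathbf Z$ and $T=1$.

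Transmitting solutions are nevertheless abundant. For $T\ne1$ and small $\kappa\neq0$, their number grows at the exponential rate $\ln2-(1+o(1))/\ell$, and the definite algorithm produces one of them. Since $\ell\to\infty$ as $\kappa\to0$, a chain of any fixed length appears transmitting near these wave numbers.

Our proof gives no explicit value of $L$ in Theorem 1, and the constant in (2) is established only for fair signs. We have not studied the stability of the precessing solutions in time.
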